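\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amssymb}

\def\oM{\overline{M}}
\def\oX{\overline{X}}
\def\bP{\mathbb P}
\def\bA{\mathbb A}
\def\bQ{\mathbb Q}
\def\bF{\mathbb F}
\def\bE{\mathbb E}
\def\cU{\mathcal U}
\def\ord{\operatorname{ord}}
\def\Prob{\operatorname{Prob}}

\newtheoremstyle{statement}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{statement}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Question}[Theorem]{Question}

\newtheoremstyle{prose}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{prose}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Review}[Theorem]{}

\numberwithin{equation}{Theorem}

\begin{document}

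\title[The F-conjecture for moving curves]{The F-conjecture for Moving Curves,\\ up to a Polylogarithmic Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

\begin{Review}
Fix an algebraically closed field $k$, of any characteristic. Let $n\ge3$ and $N=\{1,\dots,n\}$, and let
$$
M=M_{0,n+1}\subset\oM=\oM_{0,n+1}
$$
be the moduli spaces of smooth and of stable rational curves marked by $N\cup\{\infty\}$. Thus $\oM$ is the rank two member of Kapranov's series of Chow quotients of Grassmannians \cite{Kapranov}.

Keel and Tevelev \cite{KT} found that in higher rank the Mori theoretic properties of $\oM$ are lost, because of configurations with unexpected incidences. It has now emerged that special configurations cause trouble in rank two as well: Alexeev \cite{Alexeev0} has used them to disprove the F-conjecture, which was the expected description of the nef cone of $\oM$. In this paper we show that, up to a power of $\log n$, the conjecture does hold away from a locus of high codimension in $M$.
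\end{Review}

\begin{Review}\textsc{Kapranov's model.}
A point of $M$ is a tuple $(x_1,\dots,x_n)$ of distinct elements of $k$, up to translation and scaling. So $M$ is open in
$$
\bP^{n-2}=\bP\bigl(k^n/k\cdot(1,\dots,1)\bigr).
$$
By \cite{Kapranov}, $\oM$ is obtained from $\bP^{n-2}$ by blowing up, in order of dimension, the diagonals
$$
\{x_i=x_j\ \text{for all}\ i,j\in T\},\qquad T\subset N,\quad 3\le|T|\le n-1.
$$
Write $E_T$ for the exceptional divisors and $H=\psi_\infty$ for the hyperplane class. Every $\bQ$-divisor class has a unique expression
\begin{equation}\label{class}
D=aH-\sum_T m_TE_T,
\end{equation}
and we call $a$ its {\it degree}. It equals $D\cdot\ell$, where $\ell$ is the class of a general line.
\end{Review}

\begin{Review}\textsc{F-curves.}
The one dimensional closed strata of $\oM$ are called {\it F-curves}. A divisor is {\it F-nef} if it is non-negative on each of them, and a curve class is {\it F-effective} if it is a non-negative combination of them. The F-conjecture \cite{KM,GKM} predicted that F-nef divisors are nef, or equivalently that all curves are F-effective. Gibney, Keel and Morrison also asked whether F-nef divisors are effective sums of boundary divisors, and Pixton \cite{Pixton} showed that they need not be. With both statements gone, there is no evident reason for an F-nef divisor to have any sections.
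\end{Review}

\begin{Question}\label{question}
Do the F-inequalities force a divisor to be effective\/{\rm?} Do they force it to be non-negative on curves that move in a large subvariety\/{\rm?}
\end{Question}

Our main result says that they do, once the degree is multiplied by a power of $\log n$.

\begin{Theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $D$ be an F-nef $\bQ$-divisor of degree $a$ on $\oM_{0,n+1}$. Let $c\ge1$ be an integer and let $t\ge Cc^2(\log n)^3$ be rational. Then
$$
D+taH
$$
is $\bQ$-linearly equivalent to an effective divisor, and its stable base locus contains no subvariety of $M_{0,n+1}$ of codimension at most $c$.
\end{Theorem}

\begin{Corollary}\label{curves}
Let $Z\subset\oM$ be an irreducible subvariety of codimension at most $c$ which meets $M$. Suppose that irreducible curves of class $\gamma$ cover a dense subset of $Z$. Then for $t$ as in \eqref{main} the class
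$$
\gamma+t\,(H\cdot\gamma)\,\ell
$$
is F-effective. In particular this holds for every covering family of curves on $\oM$, with $t=O((\log n)^3)$.
\end{Corollary}

In other words, $\gamma$ becomes F-effective if we keep its degree in $\bP^{n-2}$ and divide all of its multiplicities $E_T\cdot\gamma$ by $t+1$. Both statements are proved in \S\ref{secproof}.

\begin{Review}\textsc{Historical Remark.}
The F-conjecture holds for at most $7$ marked points by Keel and McKernan \cite{KM}, and for $8$ by Fedorchuk and Mellit \cite{FM}. In this range F-nef divisors are effective sums of boundary divisors \cite{FG,Larsen,FM}. Pixton's example has $12$ marked points. Alexeev's counterexamples have very many marked points in characteristic zero \cite{Alexeev0}, and as few as $17$ in positive characteristic \cite{Alexeevp}. We know of no earlier result on \eqref{question} which covers all F-nef divisors for all $n$. An elementary argument with boundary divisors gives \eqref{main} with $t=n-2$, see \eqref{trivial}. The content of the theorem is that $n$ can be replaced by a power of its logarithm.
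\end{Review}

\begin{Review}\textsc{Effective divisors that are not sums of boundaries.}
Keel and Vermeire \cite{Vermeire} showed that the boundary does not generate the effective cone, contrary to a conjecture of Fulton. Castravet and Tevelev \cite{CT} found many further extremal divisors, and for large $n$ the pseudo-effective cone is not polyhedral \cite{CLTU}. Our sections are produced by counting dimensions. The same count determines, up to one logarithm, how far Fulton's conjecture is from the truth:
\end{Review}

\begin{Theorem}\label{fulton}
Let $D$ be an effective divisor of degree $a>0$ on $\oM_{0,n+1}$. Let $\beta(D)$ be the least $t\ge0$ for which $D+taH$ is a non-negative combination of boundary classes. Then $\beta(D)\le n-2$. For all large $n$ there is such a $D$ with
$$
\beta(D)\ge\frac{n}{100\log_2n}.
$$
\end{Theorem}

We prove this in \S\ref{secboundary}.

\begin{Review}\textsc{Removing the factor.}
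Theorem \ref{main} is an approximate answer to \eqref{question}. We do not know whether any correction term is needed for effectivity, and we expect that none is:
\end{Review}

\begin{Conjecture}\label{conj}
Every F-nef divisor on $\oM$ is pseudo-effective.
\end{Conjecture}

As evidence we prove in \S\ref{sechodge} an exact statement, for curves which are built by adding one moving point at a time.

\begin{Theorem}\label{tower}
Let $n\ge4$ and let $B\to\oM_{0,n}$ be a map from a smooth projective curve, whose image meets $M_{0,n}$ and whose class is F-effective. Let $S$ be the minimal resolution of the pullback of the universal curve $\oM_{0,n+1}\to\oM_{0,n}$. Then every irreducible curve $\Gamma\subset S$ with $\Gamma^2\ge0$ has F-effective class in $\oM_{0,n+1}$.
\end{Theorem}

\begin{Review}\textsc{Idea of the proof.}
A section of \eqref{class} is a translation invariant form of degree $a$ which vanishes to order $m_T$ on each diagonal. We have two ways to make a polynomial vanish on diagonals. One is to multiply it by differences $x_i-x_j$, which amounts to adding boundary divisors. The other is to solve linear equations, as in the construction of auxiliary polynomials by Thue, Siegel and Roth \cite{Roth}. There are exponentially many diagonals, but those which involve a fixed index become coordinate subspaces after a single change of variables. So the second method succeeds when the exponent of a random monomial satisfies a certain system of linear inequalities with high probability, see \eqref{siegel}.

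The main point, \eqref{split}, is that the multiplicities of an F-nef divisor can be shared between the two methods. If a random monomial fails too often, then the threshold theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP} attributes the failure to a set of $O(c\log n)$ indices. We dispose of this set with boundary divisors and repeat. The F-inequalities bound the total cost of these repairs.
\end{Review}

\section{Divisors and polynomials}\label{secpoly}

\begin{Notation}
For $T\subset N$ with $|T|\ge2$, let $I_T\subset k[x_1,\dots,x_n]$ be the ideal generated by the $x_i-x_j$ with $i,j\in T$. For a polynomial $P\neq0$, let $\ord_TP$ be the largest $m$ with $P\in I_T^m$. For an irreducible subvariety $Z\subset M$, let $\hat Z\subset\bA^n$ be the closure of its inverse image. It is irreducible, has the same codimension as $Z$, and lies in no hyperplane $x_i=x_j$.

Given numbers $e_i$ indexed by points, or $w_{ij}$ indexed by unordered pairs, we write
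$$
e(T)=\sum_{i\in T}e_i,\qquad w(T)=\sum_{\{i,j\}\subset T}w_{ij}.
$$
\end{Notation}

\begin{Lemma}\label{sections}
Let $d$ and $m_T$ be non-negative integers. Suppose that a polynomial $P$ of degree at most $d$ does not vanish identically on $\hat Z$, and that $\ord_TP\ge m_T$ for $3\le|T|\le n-1$. Then some member of $|dH-\sum m_TE_T|$ does not contain $Z$.
\end{Lemma}

\begin{proof}
Write $P=\sum x_1^iP_{ij}$, where $P_{ij}$ is a form of degree $j$ in the differences $x_l-x_1$. Each $I_T$ is generated by linear forms in these differences, so $P_{ij}\in I_T^{m_T}$ for all $i,j$. Some $P_{ij}$ does not vanish on $\hat Z$. Then $(x_1-x_2)^{d-j}P_{ij}$ defines a hypersurface of degree $d$ in $\bP^{n-2}$ which does not contain $Z$. Its total transform contains $E_T$ with multiplicity at least $m_T$.
\end{proof}

\begin{Review}\label{setfunction}\textsc{The F-inequalities.}
To the class \eqref{class} attach the function $f$ on subsets of $N$ given by
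$$
f(N)=a,\qquad f(T)=m_T\ \ (3\le|T|\le n-1),\qquad f(T)=0\ \ (|T|\le2).
$$
Classes of F-curves correspond to triples of disjoint non-empty subsets $T_1,T_2,T_3$ of $N$, the remaining marks together with $\infty$ forming the fourth part. The degree of $D$ on such a curve is
\begin{equation}\label{Fineq}
f(T_1\cup T_2\cup T_3)-\sum_{i<j}f(T_i\cup T_j)+\sum_if(T_i),
\end{equation}
see \cite{KM} or \cite[\S2]{FM}. For $x\in N$ and $S\subset N\setminus\{x\}$ put
$$
\nu_x(S)=f(S\cup\{x\})-f(S).
$$
We call a set function $\nu$ {\it superadditive} if it is non-negative and $\nu(S\cup S')\ge\nu(S)+\nu(S')$ for all disjoint $S,S'$. Such a function is increasing.
\end{Review}

\begin{Lemma}\label{superadd}
If $D$ is F-nef then each $\nu_x$ is superadditive, and $0\le f\le a$.
\end{Lemma}

\begin{proof}
For $T_1=\{x\}$, the expression \eqref{Fineq} is $\nu_x(T_2\cup T_3)-\nu_x(T_2)-\nu_x(T_3)$. Since $\nu_x$ vanishes on sets with at most one element, it is non-negative by induction. Hence $f$ is increasing.
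\end{proof}

The proof of \eqref{main} uses no other consequence of F-nefness.

\section{Auxiliary polynomials}\label{secsiegel}

From now on $\xi_1,\dots,\xi_n$ are independent random variables, uniformly distributed in $[0,1)$.

\begin{Proposition}\label{siegel}
Let $g$ be a real function on the subsets of $N$. Let $A_1,\dots,A_n$ be positive numbers with sum $A$, such that $A_i\ge A/2n$ for all $i$. Assume that with probability at least $1-n^{-3c-5}$ we have
\begin{equation}\label{thick}
g(T)\le\sum_{i\in T}A_i\xi_i\qquad\text{for all}\ T\subset N.
\end{equation}
Let $V\subset\bA^n$ be an irreducible subvariety of codimension at most $c$. Then for all large $m$ there is a polynomial $P$ of degree at most $mA$, not vanishing identically on $V$, such that
$$
\ord_TP\ge m\bigl(g(T)-3A/n^2\bigr)\qquad\text{whenever}\ |T|\ge2.
$$
\end{Proposition}

\begin{proof}
Put $d_i=\lceil mA_i\rceil$. For large $m$ we have
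\begin{equation}\label{sides}
d_i\le mA\le2nd_i.
\end{equation}
Let $Q=\prod_i\{0,\dots,d_i-1\}$, and let $k[x]_Q$ be the span of the monomials with exponents in $Q$. Its elements have degree less than $mA$.

Call $e\in Q$ {\it bad} if $e(T)<mg(T)-n$ for some $T$. The vector $e_i=\lfloor d_i\xi_i\rfloor$ is uniformly distributed in $Q$, and it is not bad when \eqref{thick} holds. So the proportion of bad vectors is at most $n^{-3c-5}$.

Fix $z\in N$ and let $Q_z=\prod_{i\ne z}\{0,\dots,d_i-1\}$. Call $e\in Q_z$ {\it $z$-bad} if
$$
e(T\setminus\{z\})<mg(T)-n-mA/n^2\qquad\text{for some}\ T\ni z.
$$
Completing such an $e$ by any coordinate $e_z\le mA/n^2$ gives a bad vector. By \eqref{sides}, this inequality holds for a proportion at least $n^{-2}$ of the $d_z$ values of $e_z$. So the proportion of $z$-bad vectors in $Q_z$ is at most $n^{-3c-3}$.

Every $P\in k[x]_Q$ has a unique expansion
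\begin{equation}\label{expansion}
P=\sum_{e\in Q_z}P_{z,e}(x_z)\prod_{i\ne z}(x_i-x_z)^{e_i},
\end{equation}
where $P_{z,e}$ is a polynomial in one variable of degree less than $mA$. Let $U\subset k[x]_Q$ be the subspace on which $P_{z,e}=0$ for every $z$ and every $z$-bad $e$. By \eqref{sides} each of these requirements consists of at most $2nd_z$ linear equations. As $d_z|Q_z|=|Q|$, the codimension of $U$ is at most
\begin{equation}\label{codim}
n\cdot2n\cdot n^{-3c-3}|Q|<n^{-3c}|Q|.
\end{equation}
Applying \eqref{expansion} with any $z\in T$, we see that every non-zero $P\in U$ satisfies
\begin{equation}\label{order}
\ord_TP\ge mg(T)-n-mA/n^2.
\end{equation}

Now choose $I\subset N$ with $|I|\le c$ such that $V$ dominates the affine space with coordinates $x_i$, $i\notin I$. Let $W\subset k[x]_Q$ be the subspace of polynomials which have degree at most $mA/n^3$ in each $x_i$, $i\in I$. By \eqref{sides} its dimension is at least $n^{-3c}|Q|$. So by \eqref{codim} there is a non-zero $P_0\in U\cap W$.

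A general fibre of the projection $\bA^n\to\bA^{N\setminus I}$ contains a point of $V$. The restriction of $P_0$ to this fibre is non-zero and has degree at most $mA/n^2$. Therefore some Hasse derivative $P$ of $P_0$, of order at most $mA/n^2$, is non-zero at that point. A Hasse derivative of order $j$ lowers $\ord_T$ by at most $j$. Hence \eqref{order} gives
$$
\ord_TP\ge mg(T)-n-2mA/n^2,
$$
which is the required bound as soon as $mA\ge n^3$.
\end{proof}

\section{Superadditive functions on random sets}\label{secrandom}

The aim of this section is the following purely combinatorial statement.

\begin{Theorem}\label{split}
There is an absolute constant $C_1$ with the following property. Let $f$ be the function \eqref{setfunction} of an F-nef divisor of degree $a>0$, and let $L\ge2$ be an integer. Then there are numbers $w_{ij}\ge0$ and $A_i>0$ with
$$
w(N)\le60L^2a,\qquad\sum_iA_i\le C_1L^2(\log n)\,a,
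$$
such that with probability at least $1-n^32^{-L}$ we have
\begin{equation}\label{spliteq}
f(T)\le w(T)+\sum_{i\in T}A_i\xi_i\qquad\text{for all}\ T\subset N.
\end{equation}
\end{Theorem}

The proof is at the end of the section.

\begin{Review}\textsc{Spread measures.}
Let $X\subset N$. For $0\le s\le1$ put
$$
Y_s=\{y\in X\ |\ \xi_y\le s\}.
$$
This random set contains each point of $X$ independently with probability $s$, and it grows with $s$. A family $\cU$ of subsets of $X$ is {\it increasing} if it is closed under taking supersets. A random subset $Y\subset X$ is {\it $q$-spread} if $\Prob(Y\supset S)\le q^{|S|}$ for all $S\subset X$.

The next theorem sharpens the main lemma of Alweiss, Lovett, Wu and Zhang on sunflowers \cite{ALWZ}.
\end{Review}

\begin{Theorem}[\cite{FKNP}]\label{spread}
There is an absolute constant $K\ge1$ with the following property. Let $\cU$ be an increasing family of subsets of $X$, and suppose that some $q$-spread random set takes all its values in $\cU$. If $Kq\log n\le s\le1$, then $\Prob(Y_s\in\cU)\ge1/2$.
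\end{Theorem}

This is \cite[Theorem 1.1]{FKNP}, since the hypothesis bounds the fractional expectation-threshold of $\cU$ by $q$. For the rest of the section we put
$$
R=2K\log n,\qquad\sigma=\frac1{4LR},\qquad p=1-\frac1{2L},\qquad J=\lceil2\log_2n\rceil.
$$

\begin{Lemma}\label{kernel}
Let $\cU$ be increasing and let $0<s\le\sigma$. If $\Prob(Y_s\in\cU)\ge2^{-L}$, then there is a set $G\subset X$ with $|G|\le L$ such that
$$
\Prob(G\cup Y_{Rs}\in\cU)\ge1/2.
$$
\end{Lemma}

\begin{proof}
Let $Y$ be the random set $Y_s$ conditioned to lie in $\cU$. Choose $G$ maximal under inclusion subject to
$$
\Prob(Y\supset G)\ge(2s)^{|G|}.
$$
The empty set satisfies this inequality, so $G$ exists. The left side is at most $2^Ls^{|G|}$, hence $|G|\le L$. By maximality, for non-empty $S\subset X\setminus G$ we have
$$
\Prob(Y\supset G\cup S)<(2s)^{|G|+|S|}\le(2s)^{|S|}\Prob(Y\supset G).
$$
Thus $Y\setminus G$, conditioned on $Y\supset G$, is $2s$-spread. Its values lie in the increasing family of those $S\subset X\setminus G$ for which $G\cup S\in\cU$. Now apply \eqref{spread}.
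\end{proof}

The device of passing to a maximal $G$ is taken from \cite{ALWZ}. Iterating it, as we do next, is in the spirit of the spread approximations of Kupavskii and Zakharov \cite{KZ}.

\begin{Proposition}\label{link}
Let $\nu$ be a superadditive function on the subsets of $X$, and let $b>0$ satisfy $b\ge\bE\,\nu(Y_p)$. Then there are weights $u_y\ge0$, $y\in X$, with $u(X)\le8Lb$, such that with probability at least $1-(J+1)2^{-L}$ we have
$$
\nu(S)\le2u(S)+\frac{32b}{\sigma}\,s+\frac{16b}{n^2}\qquad\text{for all}\ 0\le s\le\sigma\ \text{and all}\ S\subset Y_s.
$$
\end{Proposition}

\begin{proof}
For $0\le j\le J$ put $\lambda_j=16b\cdot2^{-j}$ and $s_j=\sigma\cdot2^{-j}$. Call $G\subset X$ a {\it kernel of level $j$} if $|G|\le L$ and
$$
\Prob\bigl(\nu(G\cup Y_{Rs_j})\ge\lambda_j\bigr)\ge1/2.
$$

\begin{Claim}\label{packing}
If $G_1,\dots,G_r$ is a sequence of pairwise disjoint, possibly empty, kernels of levels $j_1,\dots,j_r$, then $\sum_i\lambda_{j_i}\le8b$.
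\end{Claim}

Suppose not. After shortening the sequence we have $8b<\sum\lambda_{j_i}\le24b$, and then
$$
\sum_iRs_{j_i}\le\tfrac32R\sigma<\frac1{2L}.
$$
Colour the points of $X$ independently. A point receives colour $i$ with probability $Rs_{j_i}$, is black with probability $1/2L$, and is otherwise white. So it is white with probability at least $1-1/L$, and the set of points which are not black is distributed as $Y_p$.

Let $W_i$ be the set of points of colour $i$. Say that $i$ {\it succeeds} if all points of $G_i$ are white and $\nu(G_i\cup W_i)\ge\lambda_{j_i}$. The first condition has probability at least $(1-1/L)^L\ge1/4$. The second has probability at least $1/2$, and depends only on the colours outside $G_i$. So $i$ succeeds with probability at least $1/8$. For the successful $i$, the sets $G_i\cup W_i$ are pairwise disjoint and contain no black point. By superadditivity
$$
b\ge\bE\,\nu(Y_p)\ge\tfrac18\sum_i\lambda_{j_i}>b.
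$$
This contradiction proves the claim.

We now select disjoint kernels in rounds $j=0,1,\dots,J$. Let $F$ be the union of the kernels selected so far. In round $j$, for as long as
$$
\Prob\bigl(\nu(Y_{s_j}\setminus F)\ge\lambda_j\bigr)\ge2^{-L},
$$
apply \eqref{kernel} on the ground set $X\setminus F$ to the family $\{\nu\ge\lambda_j\}$. Since $\nu$ is increasing, the result is a kernel of level $j$ disjoint from $F$. Select it and update $F$. By \eqref{packing} every round terminates. Let $F_j$ be the value of $F$ at the end of round $j$. Note that $F_0=\emptyset$, because $\lambda_0>8b$.

Put $u_y=\lambda_j$ if $y$ lies in a kernel selected in round $j$, and $u_y=0$ if $y\notin F_J$. Then $u(X)\le8Lb$ by \eqref{packing}, and $u_y\ge\lambda_j$ for all $y\in F_j$. With probability at least $1-(J+1)2^{-L}$ we have
\begin{equation}\label{good}
\nu(Y_{s_j}\setminus F_j)<\lambda_j\qquad\text{for all}\ 0\le j\le J.
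\end{equation}

Assume \eqref{good}, and let $S\subset Y_s$ with $s\le\sigma$. The case $j=0$ gives $\nu(S)<\lambda_0$. If $\nu(S)<\lambda_J$ we are done, as $\lambda_J\le16b/n^2$. Otherwise $\lambda_j\le\nu(S)<2\lambda_j$ for some $j$, and then $S$ is not contained in $Y_{s_j}\setminus F_j$. If $S$ meets $F_j$, then $2\lambda_j\le2u(S)$. If it does not, then $s>s_j$, and so $2\lambda_j\le32bs/\sigma$.
\end{proof}

\begin{proof}[Proof of \eqref{split}]
Here $Y_s$ denotes the random subset of $N$. Put $N_{<x}=\{1,\dots,x-1\}$ and
$$
b_x=\frac an+\bE\,\nu_x\bigl((N_{<x}\cup Y_p)\setminus\{x\}\bigr).
$$
Adding to $Y_p$ its missing points in increasing order, we find
$$
\sum_{x\notin Y_p}\nu_x(N_{<x}\cup Y_p)=f(N)-f(Y_p)\le a.
$$
The event $x\notin Y_p$ has probability $1/2L$ and is independent of $Y_p\setminus\{x\}$. So taking expectations gives
$$
b:=\sum_xb_x\le(2L+1)a\le3La.
$$

By \eqref{superadd} we may apply \eqref{link} to $\nu_x$ and $b_x$, on the ground set $N\setminus\{x\}$. Let $u^x_y$ be the resulting weights. We also need the bound
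\begin{equation}\label{late}
\nu_x\bigl((N_{<x}\cup Y_\sigma)\setminus\{x\}\bigr)<16b_x,
\end{equation}
which we claim fails with probability less than $2^{-L}$. Otherwise \eqref{kernel}, together with the inequality $R\sigma\le p$, gives a set $G\subset N\setminus\{x\}$ with $|G|\le L$ for which
$$
\nu_x\bigl((N_{<x}\cup G\cup Y_p)\setminus\{x\}\bigr)\ge16b_x
$$
has probability at least $1/2$. This event is independent of the event $G\subset Y_p$, whose probability is at least $p^L\ge1/2$. The definition of $b_x$ then gives $b_x\ge4b_x$, which is absurd.

Thus, outside an event of probability at most $n(J+2)2^{-L}\le n^32^{-L}$, both \eqref{late} and the conclusion of \eqref{link} hold for every $x$. Assume this, and let $T\subset N$. List first the points of $T\cap Y_\sigma$, in order of increasing $\xi_x$, and then the other points of $T$, in their natural order. Let $S_x$ be the set of predecessors of $x$ in this list, so that
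$$
f(T)=\sum_{x\in T}\nu_x(S_x).
$$
If $\xi_x\le\sigma$ then $S_x\subset Y_{\xi_x}\setminus\{x\}$, and \eqref{link} gives
$$
\nu_x(S_x)\le2u^x(T\setminus\{x\})+\frac{32b_x}{\sigma}\,\xi_x+\frac{16b_x}{n^2}.
$$
If $\xi_x>\sigma$ then $S_x\subset N_{<x}\cup Y_\sigma$, and the same inequality follows from \eqref{late}. Define
$$
A_x=\frac{32b_x}\sigma,\qquad w_{xy}=2u^x_y+2u^y_x+\frac{16b}{n^2}.
$$
Summing over $x\in T$ proves \eqref{spliteq} for $|T|\ge2$, and for smaller $T$ it is trivial. Finally
$$
w(N)\le16Lb+8b\le60L^2a,\qquad\sum_xA_x=128LRb\le768KL^2(\log n)\,a.\qedhere
$$
\end{proof}

\section{Sections of F-nef divisors}\label{secproof}

\begin{proof}[Proof of \eqref{main}]
If $a=0$ then $D$ is trivial by \eqref{superadd}, so assume $a>0$. Let $Z\subset M$ be an irreducible subvariety of codimension at most $c$. It is enough to find an effective divisor, linearly equivalent to a positive multiple of $D+taH$, which does not contain $Z$.

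Apply \eqref{split} with $L=\lceil(3c+8)\log_2n\rceil$, so that $n^32^{-L}\le n^{-3c-5}$. Add to each $A_i$ the average of all the $A_j$. This preserves \eqref{spliteq} and doubles their sum. Calling the new sum $A$, we now have $A_i\ge A/2n$. So \eqref{siegel} applies to $g(T)=f(T)-w(T)$ and $V=\hat Z$. Let $P$ be the polynomial it provides, for a large $m$ such that $mta$ and all the $mf(T)$ are integers. Put
$$
P'=P\cdot\prod_{i<j}(x_i-x_j)^{\lceil m(w_{ij}+3A/n^2)\rceil}.
$$
Then $P'$ does not vanish identically on $\hat Z$. For $|T|\ge2$ we have
$$
\ord_TP'\ge m\bigl(g(T)-3A/n^2\bigr)+m\bigl(w(T)+3A/n^2\bigr)=mf(T).
$$
Moreover
$$
\deg P'\le m\bigl(\tfrac52A+w(N)\bigr)+n^2\le m\bigl(5C_1\log n+60\bigr)L^2a+n^2.
$$
Since $L=O(c\log n)$, for a suitable absolute constant $C$ and large $m$ this is at most $mCc^2(\log n)^3a\le m(1+t)a$. By \eqref{sections}, some member of $|m(D+taH)|$ does not contain $Z$.
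\end{proof}

\begin{proof}[Proof of \eqref{curves}]
Let $D$ be an F-nef $\bQ$-divisor. By \eqref{main}, $D+t(D\cdot\ell)H$ has an effective representative whose support does not contain $Z$. This support cannot contain all of the given irreducible curves. Hence
$$
D\cdot\bigl(\gamma+t(H\cdot\gamma)\ell\bigr)=\bigl(D+t(D\cdot\ell)H\bigr)\cdot\gamma\ge0.
$$
The F-effective classes form a rational polyhedral cone, dual to the cone of F-nef divisors, and the result follows.
\end{proof}

\section{The boundary cone}\label{secboundary}

Besides the $E_T$, the boundary of $\oM$ consists of the strict transforms of the hyperplanes $x_i=x_j$. These have classes $H-\sum_{T\ni i,j}E_T$. It follows that $a'H-\sum m_TE_T$ is a non-negative combination of boundary classes if and only if there are $w_{ij}\ge0$ with
$$
w(N)=a'\qquad\text{and}\qquad w(T)\ge m_T\quad\text{for}\ 3\le|T|\le n-1.
$$

\begin{Lemma}\label{monomial}
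Let $D$ be as in \eqref{class}. Suppose there are $e_i\ge0$ with $e(N)=a$ and $e(T)\ge m_T$ for all $T$. Then $D+(n-2)aH$ is a non-negative combination of boundary classes.
\end{Lemma}

\begin{proof}
Take $w_{ij}=e_i+e_j$, so that $w(T)=(|T|-1)\,e(T)$.
\end{proof}

\begin{Remark}\label{trivial}
For F-nef $D$, the numbers $e_x=\nu_x(N_{<x})$ satisfy the hypothesis of \eqref{monomial}, because the $\nu_x$ are increasing. This is the elementary bound mentioned in the introduction.
\end{Remark}

\begin{proof}[Proof of \eqref{fulton}]
An effective $D$ is given by a non-zero form of degree $a$ with $\ord_T\ge m_T$ for all $T$. Since $I_T\subset(x_i\,|\,i\in T)$, the exponent $e$ of any monomial of this form satisfies the hypothesis of \eqref{monomial}. Thus $\beta(D)\le n-2$.

For the lower bound put $r=\lceil2\log_2n\rceil$, and choose a prime $q$ with $n/2r\le q\le n/r$. For large $n$ we have $q\ge r$. Identify a subset of $N$ with $\{1,\dots,r\}\times\bF_q$. The graphs of the affine functions $i\mapsto\alpha i+\alpha'$ are $q^2$ subsets of size $r$, which we call {\it lines}. Two lines share at most one point.

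Consider polynomials in these $rq$ variables which have degree less than $d=\lceil6m/(r-1)\rceil$ in each. Let $T$ be a line and $z\in T$. Expanding in $x_z$, the $x_i-x_z$ for $i\in T\setminus\{z\}$, and the variables outside $T$, we see that $\ord_T\ge m$ amounts to at most
$$
rd\binom{m+r-2}{r-1}d^{\,rq-r}
$$
linear equations. As $m\to\infty$, the ratio of this number to $d^{\,rq}$ tends to
$$
\frac r{(r-1)!}\left(\frac{r-1}6\right)^{r-1}\le r\,2^{1-r}.
$$
Since $q^2r\,2^{1-r}\le2/r<1$, for large $m$ some non-zero polynomial satisfies the equations of all the lines. Its degree is at most $rq(d-1)\le12qm$. By \eqref{sections}, applied with $Z=M$, the class
$$
D=12qmH-m\sum_{T\ \text{a line}}E_T
$$
is effective.

No pair of points lies on two lines. So if $w_{ij}\ge0$ and $w(T)\ge m$ for every line $T$, then $w(N)\ge q^2m$. Hence
$$
\beta(D)\ge\frac q{12}-1\ge\frac n{24r}-1,
$$
which exceeds $n/(100\log_2n)$ for large $n$.
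\end{proof}

\section{Adding a moving point}\label{sechodge}

Let $\pi:\oM_{0,n+1}\to\oM_{0,n}$ be the universal curve.

\begin{Lemma}\label{pairing}
If $D$ is F-nef on $\oM_{0,n+1}$, then $\pi_*(D^2)$ is F-nef on $\oM_{0,n}$.
\end{Lemma}

\begin{proof}
Let $F\subset\oM_{0,n}$ be an F-curve. As $\pi$ is flat, $\pi_*(D^2)\cdot F=D^2\cdot\pi^{-1}(F)$. Each component of $\pi^{-1}(F)$ is a two dimensional closed stratum, so it is isomorphic to $\oM_{0,5}$ or to $\bP^1\times\bP^1$. The cone of curves of either surface is generated by the F-curves that it contains. Thus $D$ is nef on every component, and its square there is non-negative.
\end{proof}

\begin{proof}[Proof of \eqref{tower}]
Let $\alpha:S\to\oM_{0,n+1}$ be the natural map. We must show that $\alpha^*D\cdot\Gamma\ge0$ for every F-nef $D$. By adding a small ample class and passing to the limit, we may assume that $D$ is positive on all F-curves. The fibre of $\pi$ over a zero dimensional stratum is a union of F-curves, so $\alpha^*D$ has positive degree on the fibres of $S\to B$. By \eqref{pairing} and the hypothesis on $B$,
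$$
(\alpha^*D)^2=\pi_*(D^2)\cdot B\ge0.
$$
By the Hodge index theorem, $\alpha^*D$ lies in the closed positive cone of $S$. So does $\Gamma$, and two classes in this cone have non-negative product.
\end{proof}

\end{document}
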